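\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\bb}[1]{\beta^{(#1)}}

\begin{document}
\title{Robust Coin Flipping by Random Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice wants to sample a finite distribution using data from $p$ finite random sources, any $r$ of which may misbehave.  Kopp and Wiltshire-Gordon proved that the probabilities she can attain are exactly the rational ones when $p/2 \leq r < p$, and exactly the algebraic ones when $1 \leq r < p/2$.  We give a short, elementary proof of the whole theorem.  Both impossibility statements follow from one linear identity.  The construction is one formula, valid for every $p$, applied to random roundings of a Lagrange interpolation polynomial.
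\end{abstract}

\section{Introduction}

Alice needs a coin that lands heads with probability $a = 1/\sqrt2$.  She has three friends who own such coins, but she suspects that one of the three makes up his results.  So she asks each friend to toss his coin along with a fair penny, and she counts the heads among the three biased coins.  If there are none, she declares tails.  If there are two, she declares heads.  If there are one or three, she lets the parity of the pennies decide.

The cheater can do nothing about this.  The parity stays fair whatever he says about his penny.  According as he reports tails or heads for his biased coin, Alice declares heads with probability
\[
\tfrac12 \cdot 2a(1-a) + a^2 \qquad\text{or}\qquad \tfrac12 (1-a)^2 + 2a(1-a) + \tfrac12 a^2,
\]
and both numbers equal $a$.

Alice's rule comes from a formula that works for every algebraic number and every honest majority.  Writing down that formula is the main business of this paper.

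\subsection{Preliminaries and Definitions}

There are $p$ players.  Player $i$ makes a \textbf{draw} $X_i$ from a finite probability space $\Omega_i$, and the draws are independent.  Points of mass zero are always discarded.  To \textbf{freeze} a player is to replace his draw by a fixed element of $\Omega_i$.  An output $Y = f(X_1, \ldots, X_p)$ is \textbf{$r$-robust} if freezing at most $r$ players, at any values, leaves the distribution of $Y$ unchanged.  In \cite{KW}, the $r$ players may switch to any joint distribution.  Such a switch is a mixture of freezings, so the two definitions agree.

A \textbf{distribution} is a list $(\alpha_1, \ldots, \alpha_m)$ of positive numbers with sum $1$.  The players can \textbf{simulate it $r$-robustly} if, for some choice of the $\Omega_i$ and $f$, the output is $r$-robust and equals $j$ with probability $\alpha_j$.

Kopp and Wiltshire-Gordon speak of \emph{random sources}, which are collections of probability spaces closed under quotients.  Giving the players \emph{full-strength finite} sources means allowing arbitrary finite $\Omega_i$.  A \emph{finite $\mathbb{S}$-random source} consists of finite spaces whose probabilities lie in $\mathbb{S}$, and to simulate it is to simulate each of those spaces.  We may therefore consider one distribution at a time.

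\subsection{Results}

We reprove the main theorem of \cite{KW}, which appears below as Theorem~\ref{main}.  For $p/2 \leq r < p$, a distribution can be simulated $r$-robustly if and only if its probabilities are rational.  For $1 \leq r < p/2$, it can be simulated $r$-robustly if and only if they are algebraic.

Beyond linear algebra, we assume only a first course in field theory: the theorem on symmetric polynomials, transcendence bases, and primitive elements.  No result of \cite{KW} is assumed.

\subsection{The work of Yao, Kopp, and Wiltshire-Gordon}

Yao \cite{yao} asserted without proof that a transcendental bias cannot survive one faulty source.  The full classification is due to Kopp and Wiltshire-Gordon \cite{KW}, and theirs is the only earlier proof known to us.  They exclude transcendental numbers by means of the dual of the Segre variety, the biduality theorem, and a smooth stratification.  Their construction starts with three players.  A companion matrix is conjugated until it has positive eigenvectors and is then placed in a hypermatrix, whose entries are brought into range by an approximation lemma in several steps.  An induction passes from coins to other distributions.  Larger coalitions are handled by nesting three-player simulations along a majority circuit, found by the probabilistic method.

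Here the product rule replaces the projective geometry.  Formula \eqref{F} replaces both the hypermatrix and the circuit, and its continuity replaces the approximation lemma.

Several ideas are kept from \cite{KW}: the multilinear restatement, the two evaluations of a bilinear form, the division of the players into two teams, and the plan of first producing rational numbers near the target and then finishing with dice.  Other ingredients are standard.  Comparing an unbiased estimate with a uniform variable is a familiar way to make a coin \cite[Lemma 2.1]{LKPR}.  The polynomial \eqref{M} is Owen's multilinear extension \cite{owen} of the majority game, and the rounding is randomized rounding as in \cite{RT}.  The use of a derivation adapts a folklore proof that a polynomial over $\Q$ has algebraic critical values.  What we believe to be new is formula \eqref{F} and the proof assembled around it.

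\section{Simulating finite distributions}

We start with the one-time pad.

\begin{prop}\label{die}
Let the players draw $U_1, \ldots, U_p$ uniformly from $\{0, \ldots, d-1\}$, and let $U$ be the remainder of their sum modulo $d$.  Then $U$ is uniform as long as some player is not frozen.
\end{prop}
\begin{proof}
Given the values of all the others, that player's $d$ equally likely draws produce each remainder once.
\end{proof}

\subsection{Estimable numbers}

With this die in hand, it will be enough to make a \emph{mean} robust.  The number $p$ of players is fixed in what follows.

\begin{defn}
A real number $\lambda$ is \textbf{$r$-estimable} if, for every $\varepsilon > 0$, there are draws $X_1, \ldots, X_p$ and a function $F$ of them such that
\begin{itemize}
\item every value of $F$ is rational and differs from $\lambda$ by less than $\varepsilon$;
\item the mean of $F$ is $\lambda$ whenever at most $r$ players are frozen.
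\end{itemize}
\end{defn}

\noindent A rational number is $r$-estimable for every $r$, since $F$ may be constant.

\begin{lem}\label{thresholds}
Let $r < p$.  A distribution $(\alpha_1, \ldots, \alpha_m)$ can be simulated $r$-robustly if its partial sums $c_j = \alpha_1 + \cdots + \alpha_j$ are $r$-estimable.
\end{lem}
\begin{proof}
Take $\varepsilon = \frac12 \min_j \alpha_j$.  For $0<j<m$, choose a function $F_j$ for $c_j$ as in the definition, and set $F_0 = c_0 = 0$ and $F_m = c_m = 1$.  By the choice of $\varepsilon$, we always have $F_0 < F_1 < \cdots < F_m$.  Let $d$ be a common denominator for the finitely many values of these functions.

Each player's draw now consists of independent components: one for each $F_j$, and one for the die $U$ of Proposition~\ref{die}.  The output is the unique $j$ with
\[
F_{j-1} \leq U/d < F_j.
\]
Freeze at most $r$ players.  Then $U$ is still uniform and independent of $(F_0, \ldots, F_m)$, so the output is $j$ with probability $\E[F_j - F_{j-1}] = c_j - c_{j-1} = \alpha_j$.
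\end{proof}

\subsection{An identity from multilinear algebra}

We turn to the obstructions.  Suppose that $f(X_1, \ldots, X_p)$ is $1$-robust and takes the value $j$ with probability $\alpha$.  Let $\bb{i} \in \R^{\Omega_i}$ be the vector of probabilities of $X_i$, and define the multilinear form
\[
A\bigl(v^{(1)}, \ldots, v^{(p)}\bigr) = \sum_{f(x_1, \ldots, x_p) = j} v^{(1)}_{x_1} \cdots v^{(p)}_{x_p}.
\]
Then $\alpha = A(\bb{1}, \ldots, \bb{p})$.  In particular, $\alpha$ lies in the field $K \subset \R$ generated by the finitely many entries of the $\bb{i}$.  Maps on $K$ will be applied to vectors entry by entry.

\begin{lem}\label{identity}
If $D \colon K \to K$ is $\Q$-linear and $D(1) = 0$, then for each $i$,
\[
A\bigl(\bb{1}, \ldots, D\bb{i}, \ldots, \bb{p}\bigr) = 0.
\]
\end{lem}
\begin{proof}
With a vector $v$ in position $i$, we have
\[
A\bigl(\bb{1}, \ldots, v, \ldots, \bb{p}\bigr) = \alpha \sum_{x} v_x.
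\]
Indeed, for standard basis vectors this says that freezing player $i$ does not change $\alpha$, and both sides are linear in $v$.  The entries of $v = D\bb{i}$ add up to $D(1) = 0$.
\end{proof}

\subsection{Two players}

\begin{prop}\label{two}
If two players simulate a distribution $1$-robustly, its probabilities are rational.
\end{prop}
\begin{proof}
Suppose $\alpha$ is irrational.  Extending $\{1, \alpha\}$ to a basis of $K$ over $\Q$, we find a $\Q$-linear $D \colon K \to K$ with $D(1) = 0$ and $D(\alpha) = 1$.  For each standard basis vector $v$, robustness gives $A(v, \bb{2}) = \alpha$.  The left side is a sum of entries of $\bb{2}$, so applying $D$ gives $A(v, D\bb{2}) = 1$.  Averaging over $v$ with the weights $\bb{1}$, we get $A(\bb{1}, D\bb{2}) = 1$, contrary to Lemma~\ref{identity}.
\end{proof}

\begin{cor}\label{onlyrational}
If $r \geq p/2$, a distribution simulated $r$-robustly has rational probabilities.
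\end{cor}
\begin{proof}
Divide the players into two teams of size at most $\lceil p/2 \rceil \leq r$, and regard each team's list of draws as a single draw.  The output is a $1$-robust function of these two draws.
\end{proof}

\subsection{Any number of players: what can't be done}

For more players we ask more of $D$.  A \textbf{derivation} of $K$ is a $\Q$-linear map $D \colon K \to K$ obeying the product rule $D(ab) = aD(b) + bD(a)$.  Taking $a=b=1$ shows that $D(1) = 0$.

\begin{prop}\label{onlyalgebraic}
If $r \geq 1$, a distribution simulated $r$-robustly has algebraic probabilities.
\end{prop}
\begin{proof}
The simulation is in particular $1$-robust.  If $\alpha$ is transcendental, then $K$ has a derivation with $D(\alpha) = 1$; this textbook fact is proved in Appendix~\ref{app}.  Apply $D$ to $\alpha = A(\bb{1}, \ldots, \bb{p})$.  The product rule and Lemma~\ref{identity} give the contradiction
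\[
1 = \sum_{i=1}^p A\bigl(\bb{1}, \ldots, D\bb{i}, \ldots, \bb{p}\bigr) = 0. \qedhere
\]
\end{proof}

\subsection{An honest majority: what can be done}

The players will elect an algebraic number from among its conjugates.  A ballot is a polynomial, and its value at a conjugate is its vote for that conjugate.  The ideal ballot votes $1$ for the desired number and $0$ for the rest.  Its coefficients may be irrational, so each player casts a nearby rational ballot that is correct on average.

The votes are counted by the polynomial
\begin{equation}\label{M}
M(z_1, \ldots, z_p) = \sum_{\substack{T \subseteq \{1, \ldots, p\} \\ |T| > p/2}} \ \prod_{i \in T} z_i \prod_{i \notin T} (1 - z_i),
\end{equation}
which has integer coefficients and is affine in each variable.

\begin{lem}[Majority lemma]\label{majority}
Let $b \in \{0,1\}$.  If more than half of the complex numbers $z_1, \ldots, z_p$ equal $b$, then $M(z_1, \ldots, z_p) = b$.
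\end{lem}
\begin{proof}
If $b = 0$, every $T$ with $|T| > p/2$ contains an $i$ with $z_i = 0$, so every term vanishes.  If $b = 1$, every $T$ with $|T| \leq p/2$ omits an $i$ with $z_i = 1$.  We may then extend the sum to all $T$ without changing it, and it becomes $\prod_i (z_i + (1 - z_i)) = 1$.
\end{proof}

\begin{prop}\label{construction}
If $r < p/2$, every real algebraic number $\lambda$ is $r$-estimable.
\end{prop}
\begin{proof}
Let $g$ be the minimal polynomial of $\lambda$ over $\Q$.  Its complex roots $\lambda = \lambda_1, \lambda_2, \ldots, \lambda_n$ are distinct.  Let $V$ be the space of real polynomials of degree less than $n$, identified with $\R^n$ by taking coefficients.  It contains the Lagrange polynomial
\[
e(t) = \frac{g(t)}{(t - \lambda)\, g'(\lambda)},
\]
which satisfies $e(\lambda_1) = 1$ and $e(\lambda_k) = 0$ for $k > 1$.  Define $F \colon V^p \to \C$ by
\begin{equation}\label{F}
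F(x_1, \ldots, x_p) = \sum_{k=1}^n \lambda_k \, M\bigl(x_1(\lambda_k), \ldots, x_p(\lambda_k)\bigr).
\end{equation}
This function is continuous, and it is affine in each $x_i$.  It has two more properties.
\begin{itemize}
\item[(a)] \emph{If all the $x_i$ have rational coefficients, then $F$ is rational.}  In this case \eqref{F} is a symmetric polynomial over $\Q$ in the roots of $g$.
\item[(b)] \emph{If more than half of the $x_i$ equal $e$, then $F = \lambda$.}  By Lemma~\ref{majority}, the factor multiplying $\lambda_k$ is $1$ for $k = 1$ and $0$ for $k > 1$.
\end{itemize}

Let $\varepsilon > 0$.  Since $F(e, \ldots, e) = \lambda$, there is a box $B \subset V$, with rational vertices and with $e$ in its interior, such that $|F - \lambda| < \varepsilon$ on $B^p$.  Each player draws a random vertex $X_i$ of $B$ with mean $e$.  To do so, he rounds the coefficients of $e$ independently: a coefficient $c$ lying in the side $[c^-,c^+]$ of $B$ becomes $c^+$ with probability $(c-c^-)/(c^+-c^-)$, and $c^-$ otherwise.  By (a) and the choice of $B$, every value of $F(X_1, \ldots, X_p)$ is rational and differs from $\lambda$ by less than $\varepsilon$.

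Now freeze at most $r$ players.  The remaining draws are independent and $F$ is affine in each, so the mean of $F$ is found by replacing each of them with its mean $e$.  There are at least $p - r > p/2$ of them, so by (b) the result is $\lambda$.
\end{proof}

\noindent To recover Alice's rule, take $p = 3$ and $\lambda = 1/\sqrt2$, so that $e(t) = \frac12 + \lambda t$.  On ballots $x_i(t) = \frac12 + y_i t$, formula \eqref{F} reads
\[
F = \tfrac12 (y_1 + y_2 + y_3) - y_1 y_2 y_3.
\]
Each biased coin rounds $\lambda$ to some $y_i \in \{0,1\}$.  With zero, one, two, or three heads, $F$ equals $0$, $\frac12$, $1$, or $\frac12$.  Even this coarse rounding keeps $F$ in $[0,1]$, and the pennies supply a die with $d=2$.

\subsection{Finishing the proof}

\begin{thm}[Kopp and Wiltshire-Gordon]\label{main}
Give each of $p$ players a full-strength finite random source.  The sources they can simulate $r$-robustly are exactly the finite $\Q$-random sources when $p/2 \leq r < p$, and exactly the finite $\Qbar$-random sources when $1 \leq r < p/2$.
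\end{thm}
\begin{proof}
An output takes finitely many values.  Their probabilities are rational in the first case by Corollary~\ref{onlyrational}, and algebraic in the second by Proposition~\ref{onlyalgebraic}.

Conversely, the partial sums of a rational distribution are rational, hence $r$-estimable.  Those of an algebraic distribution are algebraic, hence $r$-estimable for $r < p/2$ by Proposition~\ref{construction}.  In both cases Lemma~\ref{thresholds} provides the simulation.
\end{proof}

\begin{rmk}
The coefficients of $e$ lie in $\Q(\lambda)$, so the players' own probabilities lie in $\Q(\alpha_1, \ldots, \alpha_m)$.  Thus, as in \cite{KW}, rational sources suffice for rational targets and algebraic sources for algebraic ones.
\end{rmk}

\section{Application to General Coalitions}

Alice may distrust some groups of friends more than others.  Let $\mathcal{A}$ be the family of sets of players that might be frozen.  Assume that $\mathcal{A}$ is closed under taking subsets and contains every singleton, but not the set of all players.  The proof above also settles this version of the problem.

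If two members of $\mathcal{A}$ cover the players, exactly the rational distributions can be simulated.  Indeed, one of these members and its complement serve as the teams in Corollary~\ref{onlyrational}, while Lemma~\ref{thresholds} needs only one unfrozen player.

Otherwise, exactly the algebraic distributions can be simulated.  Proposition~\ref{onlyalgebraic} still applies.  For the construction, take the sum \eqref{M} over all $T \notin \mathcal{A}$, and let $S \in \mathcal{A}$.  Every $T \notin \mathcal{A}$ contains a player outside $S$, and every $T \in \mathcal{A}$ omits one.  So the proof of Lemma~\ref{majority} shows that $M = b$ whenever $z_i = b \in \{0,1\}$ for all $i \notin S$, which is all that Proposition~\ref{construction} requires of that lemma.

The same covering condition governs multiparty computation against a passive adversary, by a theorem of Hirt and Maurer \cite{HM}.

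\appendix

\section{A Relevant Construction in Field Theory}\label{app}

The following fact is standard \cite[Ch.~VIII, \S 5]{lang}.  Its proof is implicit differentiation.

\begin{lem}
Let $K$ be a finitely generated field extension of $\Q$, and let $\alpha \in K$ be transcendental.  Then $K$ has a derivation $D$ with $D(\alpha) = 1$.
\end{lem}
\begin{proof}
Extend $\alpha$ to a transcendence basis of $K$, and let $L$ be the field that the basis generates.  As a field of rational functions, $L$ has the derivation $\partial = \partial/\partial\alpha$.  The extension $K/L$ is finite, so $K = L[\theta]$ for some $\theta$.  Let $q \in L[t]$ be the minimal polynomial of $\theta$; in characteristic zero, $q'(\theta) \neq 0$.  For $h \in L[t]$, let $h^\partial$ be the result of applying $\partial$ to the coefficients of $h$, and put
\[
\Delta(h) = h^\partial(\theta) - \frac{q^\partial(\theta)}{q'(\theta)}\, h'(\theta).
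\]
The map $\Delta \colon L[t] \to K$ is $\Q$-linear and agrees with $\partial$ on $L$.  Both $h \mapsto h^\partial$ and $h \mapsto h'$ obey the product rule, so
\[
\Delta(h_1 h_2) = h_1(\theta) \Delta(h_2) + h_2(\theta) \Delta(h_1).
\]
Since $q(\theta) = 0$ and $\Delta(q) = 0$, it follows that $\Delta$ vanishes on all multiples of $q$.  Hence $D(h(\theta)) = \Delta(h)$ is a well-defined derivation of $K$, and $D(\alpha) = \partial\alpha = 1$.
\end{proof}

\end{document}
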